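\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zd}{\dot{\mathbb{Z}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\lec}{\lesssim}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\ti}{\widetilde}
\newcommand{\ha}{\widehat}

\title[KdV with quasi periodic data: a short proof]{A short proof of the local well-posedness of the KdV equation with quasi periodic initial data}
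\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tsugawa's theorem that the Korteweg-de Vries equation is locally well-posed in the space $G^{\si,-1/2}$ of quasi periodic functions.
The dispersion enters only through the factorization of two resonance functions into three linear factors, and the estimates need only the inequalities of H\"older, Minkowski and Young.
The proof also lengthens the existence time for data of size $r\ge 1$ from order $r^{-8-\varepsilon}$ to order $r^{-3}$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Korteweg-de Vries equation
\begin{equation}\label{KDV}
u_t+u_{xxx}+(u^2)_x=0,\qquad u(0)=f,
\end{equation}
with real or complex valued quasi periodic data.
For periodic data, Bourgain \cite{Bo} introduced the Fourier restriction norms and obtained well-posedness in $H^s(\T)$ for $s\ge0$.
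The range $s\ge-1/2$ was reached by Kenig, Ponce and Vega \cite{KPV} and by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}.
In \cite{Ts}, Tsugawa extended the local theory to quasi periodic data.
His theorem was used by Chapouto, Killip and Vi\c{s}an \cite{CKV} to construct a solution which loses almost periodicity.
In the appendix of \cite{Sc1}, Schippa indicated a second route to the theorem. It goes through Strichartz estimates which he derives from the C\'ordoba--Fefferman square function estimate.
For results on more regular quasi periodic data, with no weight at low frequencies, see \cite{DG}, \cite{Pa} and \cite{Sc2}.
Our purpose is to prove Tsugawa's theorem by a shorter and more elementary argument.

Put $\Zd^N=\Z^N\setminus\{0\}$ and $\LR{x}=1+|x|$. We fix $\al\in\R^N$ such that $\al\cdot k\ne0$ for all $k\in\Zd^N$.

\begin{defn}
For $\si\in\R^N$, put $w(k)=\prod_{j=1}^N\LR{k_j}^{\si_j}$.
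The space $G=G^{\si,-1/2}$ consists of the series $f=\sum_{k\in\Zd^N}\ha f(k)e^{i(\al\cdot k)x}$ with
\[
\|f\|_G=\big\|\,w(k)|\al\cdot k|^{-1/2}\ha f(k)\big\|_{\ell^2(\Zd^N)}<\infty.
\]
\end{defn}

Our assumption on $\si$ is that there exist $\rho>1/2$ and $\theta_1,\dots,\theta_N\ge0$ such that
\begin{equation}\tag{A$'$}\label{A}
\theta_1+\dots+\theta_N=1,\qquad \si_j\ge\rho(1-\theta_j)\quad(1\le j\le N).
\end{equation}

\begin{rem}
The assumption (A) of \cite{Ts} is the case of equality in \eqref{A}, with $\rho=s/(N-1)$.
The conditions $0\le\si_1\le\dots\le\si_N$ and $\si_1+\dots+\si_j>(j-1)/2$ $(2\le j\le N)$ of \cite[Remark 1.3]{Ts} also imply \eqref{A}, since they give $\sum_j\max\{1-\si_j/\rho,0\}\le1$ for $\rho$ close to $1/2$.
For $N=1$, \eqref{A} means $\si_1\ge0$.
\end{rem}

In terms of the Fourier coefficients, the Duhamel formula for \eqref{KDV} is
\begin{equation}\label{KDVI}
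\ha u(t,k)=e^{it(\al\cdot k)^3}\ha f(k)
-i(\al\cdot k)\sum_{l+m=k}\int_0^te^{i(t-s)(\al\cdot k)^3}\ha u(s,l)\ha u(s,m)\,ds,
\end{equation}
where $k,l,m\in\Zd^N$. The sign of the last term is immaterial, as one may replace $(u,f)$ by $(-u,-f)$.
The result to be proved is the following.

\begin{thm}[Tsugawa {\cite[Theorem 1.1]{Ts}}]\label{main}
Under \eqref{A}, the problem \eqref{KDVI} is locally well-posed in $G^{\si,-1/2}$.
\end{thm}

\begin{rem}
The full statement is Proposition \ref{mainprop}. It gives existence, uniqueness and Lipschitz dependence in the same class as \cite[Proposition 4.1]{Ts}.
For data of size $r$, the existence time there is of order $\min\{1,r^{-1/\theta}\}$ with $0<\theta<1/8$. Here it is of order $\min\{1,r^{-3}\}$.
\end{rem}

We now describe that class. Put $\ti g(\la)=(2\pi)^{-1}\int e^{it\la}g(t)\,dt$, so that $\ti{g_1g_2}=\ti g_1*\ti g_2$.
For a function $F$ of $\la\in\R$, put
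\[
\|F\|_b=\|\LR{\la}^bF\|_{L^2},\qquad
\|F\|_{\ti E}=\|F\|_{1/2}+\|F\|_{L^1},\qquad
\|F\|_{\cN}=\|\LR{\la}^{-1}F\|_{\ti E}.
\]
Let $E$ be the Banach space of functions of $t$ with the norm $\|g\|_E=\|\ti g\|_{\ti E}$.
Its elements are continuous, and $\|g\|_{L^\infty}\le\|g\|_E$.
For $0<T\le1$, we define the rescaled profile $S_Tu$ of $u$ by
\[
(S_Tu)_k(t)=w(k)|\al\cdot k|^{-1/2}e^{-it\xi_k^3}\,\ha u(Tt,k),\qquad \xi_k=T^{1/3}\al\cdot k.
\]
Thus $(S_Tu)(t)=(S_1u)(Tt)$.

\begin{defn}
The space $Z=Z^{\si,-1/2}$ is given by the norm
\[
\|u\|_Z=\|S_1u\|_{\ell^2E}=\Big(\sum_{k\in\Zd^N}\|(S_1u)_k\|_E^2\Big)^{1/2}.
\]
\end{defn}

The substitution $\la=\tau+(\al\cdot k)^3$ shows that this norm is equivalent to the norm $\|u\|_{X^{\si,-1/2,1/2}}+\|u\|_{Y^{\si,-1/2,0}}$ of \cite{Ts}.
It is invariant under time translations. We have $\sup_t\|u(t)\|_G\le\|u\|_Z$, and $Z\subset C(\R;G)$ by dominated convergence.

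Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For $k=l+m$, write
\[
\Om=\xi_k^3-\xi_l^3-\xi_m^3=3\xi_k\xi_l\xi_m,\qquad W=\frac{w(k)}{w(l)w(m)},
\]
and define a symmetric bilinear operator by
\begin{equation}\label{defB}
\cB_T(U,V)_k(t)=-i\,\mathrm{sgn}(\xi_k)\sqrt{\frac T3}\sum_{l+m=k}W|\Om|^{1/2}\chi(t)\int_0^te^{-is\Om}U_l(s)V_m(s)\,ds.
\end{equation}
By direct substitution, $u$ satisfies \eqref{KDVI} on $[-T,T]$ if and only if $U=S_Tu$ satisfies
\begin{equation}\label{fix}
U=\chi\vp+\cB_T(U,U),\qquad \vp_k=w(k)|\al\cdot k|^{-1/2}\ha f(k),
\end{equation}
on $[-1,1]$. The theorem therefore rests on one estimate.

\begin{prop}\label{MainEst}
Assume \eqref{A}. For $0<T\le1$ and $U,V\in\ell^2E$, the series \eqref{defB} converges unconditionally in $E$ for each $k$, and
\[
\|\cB_T(U,V)\|_{\ell^2E}\le C_0T^{1/3}\|U\|_{\ell^2E}\|V\|_{\ell^2E},
\]
where $C_0$ does not depend on $T$, $U$ or $V$.
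\end{prop}

The main idea of our proof is to use the trivial inequality
\begin{equation}\label{min}
|xyz|\ge\min\{|x|,|y|,|z|\}^3
\end{equation}
twice. Applied to the four-wave resonance function, it gives the basic $L^2$ estimate. We do not have to count the values of a quadratic polynomial, or to treat low frequencies separately, as is done in \cite[Lemma 3.1]{Ts}.
Applied to the three-wave function $\Om$, it gives the $L^1_\la$ estimate in a few lines, in place of Lemma 2.2(ii), Lemma 2.3 and the third estimate of Lemma 3.2 in \cite{Ts}.
For this step we use the $L^1_\la$ norms of both factors. They do not appear on the right side of \cite[Proposition 1.3]{Ts}, but they are available in $Z$.
There are two further savings. A pointwise bound for $W$ replaces the interpolation in $\si$, and the factor $T^{1/3}$ comes from scaling, so no lemma trading time regularity for powers of $T$ is needed.

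The other ingredients come from earlier work.
The splitting according to the largest modulation is Bourgain's \cite{Bo}; see Tao \cite{Ta} for the deduction of the periodic bilinear estimate from the $L^4$ estimate by this splitting.
Lemma \ref{L2} is a form of Bourgain's $L^4$ estimate. The reduction to shifted one-dimensional lattices, with constants uniform in the shifts, is Tsugawa's.
Expanding an $L^4$ norm into a fourfold sum is classical \cite{Zy}, and it is combined with a factorized phase in \cite[Lemma 3.3]{AA} for free Schr\"odinger waves.
The factorization \eqref{four} is well known (see \cite{Bo}, \cite{BIT}), and rescaling of the period is used in \cite{CKSTT}.
No result of these papers is assumed below.

We write $A\lec B$ if $A\le CB$ with $C$ depending only on $\al$, $\si$, $\rho$ and $\chi$. Throughout the paper $\be=2/5$; all that matters is $1/3<\be<1/2$.
Section 2 contains three facts about functions of one variable.
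Proposition \ref{MainEst} is proved in Section 3 and Theorem \ref{main} in Section 4.

\section{preliminary lemmas}

\begin{lem}\label{LE}
For $g,g_1,g_2\in E$ and $T>0$, we have
\begin{align}
\|g_1(t)g_2(Tt)\|_E&\le\|g_1\|_E\|g_2\|_E,\label{prod}\\
\Big\|\chi(t)\int_0^tg(s)\,ds\Big\|_E&\lec\|\ti g\|_{\cN}.\label{duh}
\end{align}
\end{lem}
\begin{proof}
From $\LR{\la+\mu}^{1/2}\le\LR{\la}^{1/2}+|\mu|^{1/2}$ and the Young inequality,
\[
\|g_1g_2\|_E\le\|g_1\|_E\big(\||\la|^{1/2}\ti g_2\|_{L^2}+\|\ti g_2\|_{L^1}\big).
\]
The last factor is unchanged when $g_2(t)$ is replaced by $g_2(Tt)$, and \eqref{prod} follows.

Define $p$ by $\ti p=\ti g/(1-i\la)$. Then $p+p'=g$ and $\|p\|_E\lec\|\ti g\|_{\cN}$. We have
\[
\chi\int_0^tg\,ds=\chi p+\chi\Big(\int_0^tp\,ds-p(0)\Big).
\]
The first term is bounded by \eqref{prod}.
The second has $H^1$ norm $\lec\|p\|_{L^\infty}\le\|p\|_E$, and $H^1$ embeds in $E$ by the Schwarz inequality.
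\end{proof}

\begin{lem}\label{Ldecay}
For nonnegative measurable $F_1,\dots,F_4$ and every $\mu\in\R$,
\[
(F_1*F_2*F_3*F_4)(\mu)\lec\LR{\mu}^{-\be}\prod_{j=1}^4\|F_j\|_\be.
\]
\end{lem}
\begin{proof}
Since $\LR{\la_1+\dots+\la_4}^\be\le\sum_j\LR{\la_j}^\be$, it suffices by symmetry to bound $(\LR{\la}^\be F_1)*F_2*F_3*F_4$.
By the Schwarz and Young inequalities, this function is everywhere at most $\|F_1\|_\be\prod_{j=2}^4\|F_j\|_{L^{6/5}}$.
By the H\"older inequality, $\|F_j\|_{L^{6/5}}\le\|\LR{\la}^{-\be}\|_{L^3}\|F_j\|_\be$, and the $L^3$ norm is finite because $3\be>1$.
\end{proof}

\begin{lem}\label{Lpsi}
Put $\psi(x)=\LR{x^3}^{-\be}$. For $x,y,z\in\R$ and $h>0$,
\[
\LR{3xyz}^{-\be}\le\psi(x)+\psi(y)+\psi(z),\qquad
\sum_{n\in\Z}\psi(x+hn)\lec1+h^{-1}.
\]
\end{lem}
\begin{proof}
The first inequality follows from \eqref{min}.
Since $\psi\le1$ and $\psi$ decreases in $|x|$, the sum is at most $2+h^{-1}\int\psi$. The integral is finite because $3\be>1$.
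\end{proof}

\section{proof of the bilinear estimate}

We begin with frequencies in arithmetic progressions.
Let $h>0$, put $\ka=(1+h^{-1})^{1/2}$, and let $\Gamma_1,\Gamma_2$ be any two cosets of $h\Z$ in $\R$.
Let $F=(F_\xi)_{\xi\in\Gamma_1}$ and $H=(H_\eta)_{\eta\in\Gamma_2}$ be families of nonnegative measurable functions of $\la$.
For such a family we write $\|F\|_b^2=\sum_\xi\|F_\xi\|_b^2$.
For $\zeta\in\Gamma_1+\Gamma_2$, and with $\Om=3\xi\eta\zeta$, define
\begin{align*}
(F\star H)_\zeta(\la)&=\sum_{\xi+\eta=\zeta}(F_\xi*H_\eta)(\la-\Om),\\
Q(F,H)_\zeta(\la)&=\sum_{\xi+\eta=\zeta}|\Om|^{1/2}(F_\xi*H_\eta)(\la-\Om).
\end{align*}
All terms are nonnegative, so sums and integrals can be exchanged freely.
The implicit constants in the next two lemmas are absolute.

\begin{lem}\label{L2}
We have
\begin{align}
\|F\star H\|_0&\lec\ka\|F\|_\be\|H\|_\be,\label{BE1}\\
\|F\star H\|_{-\be}&\lec\ka\|F\|_0\|H\|_\be.\label{BE2}
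\end{align}
\end{lem}
\begin{proof}
Put $A_\xi=\|F_\xi\|_\be$ and $B_\eta=\|H_\eta\|_\be$. With $\Om'=3\xi'\eta'(\xi'+\eta')$, we have
\[
\|F\star H\|_0^2=\sum_{\xi+\eta=\xi'+\eta'}\int(F_\xi*H_\eta)(\la-\Om)\,(F_{\xi'}*H_{\eta'})(\la-\Om')\,d\la.
\]
The integral is the value of $F_\xi*H_\eta*F_{\xi'}(-\,\cdot)*H_{\eta'}(-\,\cdot)$ at the point
\begin{equation}\label{four}
\Om'-\Om=3(\xi+\eta)(\xi-\xi')(\xi-\eta').
\end{equation}
Hence Lemmas \ref{Ldecay} and \ref{Lpsi} give
\[
\|F\star H\|_0^2\lec\sum_{\xi+\eta=\xi'+\eta'}\big(\psi(\xi+\eta)+\psi(\xi-\xi')+\psi(\xi-\eta')\big)A_\xi B_\eta A_{\xi'}B_{\eta'}.
\]
In each of the three terms, the argument $y$ of $\psi$ runs over one coset of $h\Z$. For fixed $y$, the remaining sums are respectively
\[
\Big(\sum_\xi A_\xi B_{y-\xi}\Big)^2,\qquad
\sum_\xi A_\xi A_{\xi-y}\sum_\eta B_\eta B_{\eta+y},\qquad
\Big(\sum_\xi A_\xi B_{\xi-y}\Big)^2.
\]
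Each is at most $\|A\|_{\ell^2}^2\|B\|_{\ell^2}^2$, and $\sum_y\psi(y)\lec\ka^2$. This proves \eqref{BE1}.

Define a family on $-\Gamma_2$ by $H^-_{-\eta}(\la)=H_\eta(-\la)$. For every nonnegative family $J$ on $\Gamma_1+\Gamma_2$,
\[
\sum_\zeta\int(F\star H)_\zeta J_\zeta\,d\la=\sum_\xi\int F_\xi\,(J\star H^-)_\xi\,d\la,
\]
because both sides equal $\sum_{\xi,\eta}\iint F_\xi(\la_1)H_\eta(\la_2)J_{\xi+\eta}(\la_1+\la_2+\Om)\,d\la_1d\la_2$.
By \eqref{BE1}, this is $\lec\ka\|F\|_0\|J\|_\be\|H\|_\be$, and \eqref{BE2} follows by duality.
\end{proof}

\begin{lem}\label{LQ}
We have $\|Q(F,H)\|_{\ell^2\cN}\lec\ka\|F\|_{\ell^2\ti E}\|H\|_{\ell^2\ti E}$.
\end{lem}
\begin{proof}
Let $\la_1,\la_2$ be the arguments of $F_\xi,H_\eta$ in the convolution. Then $\Om=\la-\la_1-\la_2$.
Hence $Q(F,H)\le Q^0+Q^1+Q^2$, where the three terms are the contributions of the regions $|\Om|\le3|\la|$, $|\Om|\le3|\la_1|$ and $|\Om|\le3|\la_2|$.

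We have $Q^1\lec(\LR{\la}^{1/2}F)\star H$. Since $\be<1/2$, the Schwarz inequality gives $\|\cdot\|_{\cN}\lec\|\cdot\|_{-\be}$. Therefore, by \eqref{BE2},
\[
\|Q^1\|_{\ell^2\cN}\lec\ka\|F\|_{1/2}\|H\|_\be.
\]
The term $Q^2$ is symmetric to $Q^1$.

Next, $\LR{\la}^{-1/2}Q^0\lec F\star H$, so \eqref{BE1} bounds the $L^2$ part of the norm of $Q^0$.
For the $L^1$ part, put $A_\xi=\|F_\xi\|_{L^1}$ and $B_\eta=\|H_\eta\|_{L^1}$.
In the region of $Q^0$ we have $\LR{\la}^{-1}|\Om|^{1/2}\lec\LR{\Om}^{-1/2}\le\LR{3\xi\eta\zeta}^{-\be}$. So Lemma \ref{Lpsi} gives
\[
\|\LR{\la}^{-1}Q^0_\zeta\|_{L^1}\lec\sum_{\xi+\eta=\zeta}\big(\psi(\xi)+\psi(\eta)+\psi(\zeta)\big)A_\xi B_\eta.
\]
By the Young inequality, the $\ell^2_\zeta$ norm of the right side is at most
\[
\|\psi A\|_{\ell^1}\|B\|_{\ell^2}+\|A\|_{\ell^2}\|\psi B\|_{\ell^1}+\|\psi\|_{\ell^2}\|A*B\|_{\ell^\infty}.
\]
Since $\psi^2\le\psi$, we have $\|\psi\|_{\ell^2}\lec\ka$ on every coset of $h\Z$. By the Schwarz inequality, each of the three terms is $\lec\ka\|A\|_{\ell^2}\|B\|_{\ell^2}$.
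\end{proof}

\begin{proof}[Proof of Proposition \ref{MainEst}]
Set $U_0=V_0=0$, so that all indices run over $\Z^N$, and put
\[
M_k(\la)=\sum_{l+m=k}W|\Om|^{1/2}\big(|\ti U_l|*|\ti V_m|\big)(\la-\Om).
\]
By Lemma \ref{LE}, the $E$ norm of any finite partial sum of \eqref{defB} is $\lec T^{1/2}$ times the $\cN$ norm of the corresponding partial sum of $M_k$.
It is therefore enough to show that
\begin{equation}\label{goal}
\|M\|_{\ell^2\cN}\lec T^{-1/6}\|U\|_{\ell^2E}\|V\|_{\ell^2E}.
\end{equation}
Indeed, the tails of the series for $M_k$ then tend to zero in $\cN$ by dominated convergence, which gives the unconditional convergence of \eqref{defB}.

Put $q_i=\LR{l_i+m_i}\LR{l_i}^{-1}\LR{m_i}^{-1}$ and $W_j=\prod_{i\ne j}q_i^\rho$. Since $q_i\le1$, \eqref{A} gives
\[
W=\prod_iq_i^{\si_i}\le\prod_iq_i^{\rho(1-\theta_i)}=\prod_jW_j^{\theta_j}\le\sum_jW_j.
\]
So it suffices to prove \eqref{goal} with $W$ replaced by $W_j$ in the definition of $M$. By symmetry we take $j=1$.
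Write $k=(k_1,k')\in\Z\times\Z^{N-1}$, and similarly for $l$ and $m$. (If $N=1$, the primed variables are absent and $W_1=1$.)
The weight $W_1$ depends only on $l'$ and $m'$. Since $q_i\le\LR{l_i}^{-1}+\LR{m_i}^{-1}$ and $2\rho>1$,
\begin{equation}\label{Wsum}
\sum_{l'+m'=k'}W_1^2=\prod_{i=2}^N\ \sum_{l_i+m_i=k_i}q_i^{2\rho}\lec1
\end{equation}
uniformly in $k'$.

For fixed $l'$, the map $l_1\mapsto\xi_l$ is a bijection from $\Z$ onto a coset of $h\Z$, where $h=T^{1/3}|\al_1|>0$. The same holds for $m$ and $k$.
Thus Lemma \ref{LQ} applies to each pair $(l',m')$, with $\ka\lec T^{-1/6}$. By the triangle inequality,
\[
\|M_{(\cdot,k')}\|_{\ell^2\cN}\lec T^{-1/6}\sum_{l'+m'=k'}W_1\|U_{(\cdot,l')}\|_{\ell^2E}\|V_{(\cdot,m')}\|_{\ell^2E}.
\]
We square this, apply the Schwarz inequality with \eqref{Wsum}, and sum over $k'$. The result is \eqref{goal}.
\end{proof}

\section{well-posedness results}

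Let $u\in Z$. Proposition \ref{MainEst} with $T=1$, applied to the time translates of $u$, shows that the series in \eqref{KDVI} converges absolutely for all $t$ and $k$, and that its sum depends continuously on $u\in Z$.
The elements with finitely many nonzero modes are dense in $Z$. Hence the last term of \eqref{KDVI} is the unique continuous extension to $Z$ of the classical Duhamel term, and our notion of solution agrees with that of \cite{Ts}.
The precise form of Theorem \ref{main} is as follows.

\begin{prop}\label{mainprop}
Assume \eqref{A}. There are constants $c,C>0$ with the following properties.

(Existence) Let $r>0$ and $0<T\le\min\{1,cr^{-3}\}$.
To each $f\in G$ with $\|f\|_G\le r$ there corresponds $u_f\in Z\subset C(\R;G)$ which solves \eqref{KDVI} on $[-T,T]$, in such a way that
\[
\|u_f\|_Z\le C\|f\|_G,\qquad\|u_{f_1}-u_{f_2}\|_Z\le C\|f_1-f_2\|_G.
\]

(Uniqueness) Let $T_0>0$ be arbitrary. Two elements of $Z$ which solve \eqref{KDVI} on $[-T_0,T_0]$ with the same data coincide on that interval.
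\end{prop}

\begin{proof}
We first prove the existence. Put $C=2\|\chi\|_E$, $R=Cr$ and $c=(4C_0C)^{-3}$. Then
\[
\|\chi\vp\|_{\ell^2E}=\|\chi\|_E\|f\|_G\le R/2,\qquad C_0T^{1/3}R\le1/4.
\]
By the symmetry of $\cB_T$,
\begin{equation}\label{diff}
\cB_T(U,U)-\cB_T(V,V)=\cB_T(U+V,U-V).
\end{equation}
So, by Proposition \ref{MainEst}, the right side of \eqref{fix} maps the closed ball of radius $R$ in $\ell^2E$ into itself with Lipschitz constant at most $1/2$.
Its fixed point $U^f$ vanishes for $f=0$ and satisfies
\[
\|U^{f_1}-U^{f_2}\|_{\ell^2E}\le C\|f_1-f_2\|_G.
\]
Define $u_f$ by $S_Tu_f=U^f$, that is, $(S_1u_f)(t)=U^f(t/T)$. Then $u_f$ solves \eqref{KDVI} on $[-T,T]$.
The stated bounds follow because, for $T\le1$,
\[
\|g(t/T)\|_E=\|(T+|\la|)^{1/2}\ti g\|_{L^2}+\|\ti g\|_{L^1}\le\|g\|_E.
\]

Next, we prove the uniqueness. Let $u,v\in Z$ be two solutions with the same data. We treat positive times; negative times are handled in the same way.
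By continuity, there is a largest $t_0\in[0,T_0]$ such that $u=v$ on $[0,t_0]$. Suppose that $t_0<T_0$.
After a time translation, we may assume $t_0=0$.
For $0<T\le\min\{1,T_0\}$, put $U=S_Tu$ and $V=S_Tv$. These belong to $\ell^2E$, and \eqref{prod} gives
\[
\|\chi(U+V)\|_{\ell^2E}\le\|\chi\|_E\|u+v\|_Z.
\]
The right side does not depend on $T$. By Proposition \ref{MainEst}, we can fix $T$ so small that the linear operator $L=\cB_T(\chi(U+V),\,\cdot\,)$ has norm at most $1/2$ on $\ell^2E$.
By \eqref{fix} and \eqref{diff}, $D=U-V$ satisfies $D=LD$ on $[0,1]$.
By \eqref{defB}, $L$ maps functions which agree on $[0,1]$ to functions which agree on $[0,1]$.
Hence $D=L^nD$ on $[0,1]$ for every $n$, while $L^nD\to0$ in $\ell^2E$.
Thus $u=v$ on $[0,T]$, which contradicts the choice of $t_0$.
\end{proof}

\begin{rem}
The map $\ha u(t,k)\mapsto\overline{\ha u(t,-k)}$ preserves $Z$ and takes solutions with data $f$ to solutions with data $\overline f$. By uniqueness, $u_f$ is real valued on $[-T,T]$ when $f$ is real valued.
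\end{rem}

\end{document}
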